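\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\inv{\mathrm{inv}}
\def\fix{\mathrm{fix}}
\def\exc{\mathrm{exc}}
\def\des{\mathrm{des}}
\def\Des{\mathrm{DES}}
\def\maj{\mathrm{maj}}
\def\S{\mathfrak{S}}
\def\D{\mathfrak{D}}

\begin{document}

\title[Basic Eulerian polynomials via a cyclic shift]
{The $\gamma$-expansions of basic Eulerian polynomials\\ via a cyclic shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, from the definitions, of the two $\gamma$-expansions of
Lin and Zeng for the joint distribution of excedances and major index, on
permutations and on derangements. Both sides of the expansions are shown to
solve the same pair of linear recurrences. The proof uses three operations:
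inserting a fixed point, shifting the letters of a permutation cyclically, and
cutting a word after its last marked letter. The generating function of
Shareshian and Wachs, on which earlier proofs depend, is not used and follows as
a by-product.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial is \emph{$\gamma$-positive} if, for some $d$, it is a nonnegative
combination of the polynomials $t^k(1+t)^{d-2k}$ with $0\le k\le d/2$. Foata and
Sch\"utzenberger~\cite{fs} found such an expansion for the Eulerian polynomials.
This note gives an elementary proof of a $q$-analogue of their expansion and of
its companion for derangements.

Write $\S_n$ for the set of permutations $\sigma=\sigma_1\cdots\sigma_n$ of
$[n]=\{1,\ldots,n\}$. Let $\Des(\sigma)=\{i\in[n-1]:\sigma_i>\sigma_{i+1}\}$,
and let $\des(\sigma)$ and $\maj(\sigma)$ be the number and the sum of the
elements of this set. We also use
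\begin{gather*}
\exc(\sigma)=|\{i:\sigma_i>i\}|,\qquad \fix(\sigma)=|\{i:\sigma_i=i\}|,\\
\inv(\sigma)=|\{(i,j):i<j,\ \sigma_i>\sigma_j\}|.
\end{gather*}
The \emph{basic Eulerian polynomials} of Shareshian and Wachs~\cite{sw} are
$A_0(t,r,q)=1$ and
$$
A_n(t,r,q)=\sum_{\sigma\in\S_n}t^{\exc(\sigma)}r^{\fix(\sigma)}
q^{\maj(\sigma)-\exc(\sigma)}\qquad(n\ge1).
$$
With the convention $\sigma_0=\sigma_{n+1}=+\infty$, a \emph{double descent} of
$\sigma$ is an index $i\in[n]$ such that $\sigma_{i-1}>\sigma_i>\sigma_{i+1}$.
Put
\begin{align*}
\D_{n,k}&=\{\sigma\in\S_n:\sigma\text{ has no double descent},\ \des(\sigma)=k\},\\
\widetilde{\D}_{n,k}&=\{\sigma\in\D_{n,k-1}:\sigma_{n-1}<\sigma_n\}.
\end{align*}
We shall prove the following two statements, which are the main results of Lin
and Zeng~\cite[Theorems~4 and~5]{lz}.

\begin{theorem}\label{thm:per}
For $n\ge1$,
\begin{equation}\label{per}
A_n(t,1,q)=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}
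\biggl(\:\sum_{\sigma\in\D_{n,k}}q^{\inv(\sigma)}\biggr)t^k(1+t)^{n-1-2k}.
\end{equation}
\end{theorem}

For instance, $\D_{3,0}=\{123\}$ and $\D_{3,1}=\{132,231\}$ give
$A_3(t,1,q)=(1+t)^2+(q+q^2)t$.

\begin{theorem}\label{thm:der}
For $n\ge1$,
\begin{equation}\label{der}
A_n(t,0,q)=\sum_{k=1}^{\lfloor n/2\rfloor}
\biggl(\:\sum_{\sigma\in\widetilde{\D}_{n,k}}q^{\inv(\sigma)}\biggr)t^k(1+t)^{n-2k}.
\end{equation}
\end{theorem}

For instance, $\widetilde{\D}_{3,1}=\{123\}$ gives $A_3(t,0,q)=t(1+t)$.

Several proofs are known; see also the survey~\cite{ath}. The expansions are
implicit in the work of Linusson, Shareshian and Wachs~\cite{lsw} on shellings
of Rees products. Lin and Zeng~\cite{lz} pass to an equidistributed triple of
statistics from~\cite{lin}, and then apply Br\"and\'en's action~\cite{br} and a
restriction of it. Shareshian and Wachs~\cite{sw2} specialize symmetric function
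identities of Gessel, and Liao~\cite{liao} extends the symmetric function
version of~\eqref{per} to Chow rings of matroids. As far as we know, every
earlier proof reaches the pair $(\exc,\maj)$ through the following formula
of~\cite{sw}, or through its symmetric function form:
\begin{equation}\label{SW}
\sum_{n\ge0}A_n(t,r,q)\frac{z^n}{(q;q)_n}=\frac{(1-t)e(rz;q)}{e(tz;q)-te(z;q)}.
\end{equation}
Here $(q;q)_n=(1-q)\cdots(1-q^n)$ and $e(z;q)=\sum_{n\ge0}z^n/(q;q)_n$. Much of
the difficulty lies in this formula. Its proof in~\cite[Section~3]{sw} combines
a bicolored Gessel--Reutenauer bijection, Lyndon factorization, and an extension
of a bijection of Stembridge.

We use neither \eqref{SW} nor any of these tools. Let
${n\brack m}_q=\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}}$ and consider the system
\begin{equation}\label{system}
X_n=\sum_{m=0}^n{n\brack m}_qY_m,\qquad
tX_n=\sum_{m=0}^n{n\brack m}_qt^{n-m}Y_m\qquad(n\ge1),
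\end{equation}
with $Y_0=1$. It has at most one solution in polynomials. Indeed, the difference
of the two equations expresses $(1-t)X_n$ in terms of $Y_0,\ldots,Y_{n-1}$, and
the first equation then gives $Y_n$. So it is enough to check that the left-hand
sides of \eqref{per} and \eqref{der} form a solution, and that the right-hand
sides do too. The only fact we quote is the textbook
identity~\cite[Proposition~1.7.1]{st}
\begin{equation}\label{qbin}
{n\brack m}_q=\sum_{S\subseteq[n],\ |S|=m}q^{\inv(S)},
\end{equation}
where $\inv(S)$ is the number of pairs $x>y$ with $x\in S$ and
$y\in[n]\setminus S$.

Section~\ref{sec:shift} treats the left-hand sides. Section~\ref{sec:proof}
treats the right-hand sides and finishes the proof. In
Section~\ref{sec:remarks} we deduce \eqref{SW} and record the origins of the
ingredients.

\section{Fixed-point insertion and the cyclic shift}\label{sec:shift}

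In this section we abbreviate $A_n(t,r,q)$ to $A_n(r)$, and $\chi(\cdot)$ is $1$
for a true statement and $0$ for a false one. We begin with the dependence on
$r$. The next lemma follows from a result of Wachs~\cite{wa}, but we prove it
directly by adapting the usual insertion argument for the major
index~\cite{gu,hlr}.

\begin{lemma}\label{lem:fix}
For $n\ge1$,
\begin{equation}\label{qdiff}
A_n(r)-A_n(qr)=(1-q^n)\,rA_{n-1}(r).
\end{equation}
Consequently,
\begin{equation}\label{fixexp}
A_n(r)=\sum_{m=0}^n{n\brack m}_qr^{n-m}A_m(0).
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(\sigma,i)$ with $\sigma\in\S_n$ and $\sigma_i=i$. Let
$f(\sigma,i)$ be the number of fixed points of $\sigma$ greater than $i$, and
give the pair the weight
$$
t^{\exc(\sigma)}r^{\fix(\sigma)}q^{\maj(\sigma)-\exc(\sigma)+f(\sigma,i)}.
$$
For a given $\sigma$ we have $\sum_iq^{f(\sigma,i)}=(1-q^{\fix(\sigma)})/(1-q)$,
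so the total weight is $(A_n(r)-A_n(qr))/(1-q)$.

For $\pi\in\S_{n-1}$ and $i\in[n]$, form $\pi^{(i)}\in\S_n$ by adding $1$ to
every letter $\ge i$ and then inserting the letter $i$ in position $i$. Each of
our pairs is $(\pi^{(i)},i)$ for exactly one $(\pi,i)$. Old positions and old
letters are renumbered by the same increasing map, so
$\exc(\pi^{(i)})=\exc(\pi)$ and $\fix(\pi^{(i)})=\fix(\pi)+1$. Thus
\eqref{qdiff} will follow once we show that, for each $\pi$, the numbers
$$
\delta_i=\maj(\pi^{(i)})-\maj(\pi)+f(\pi^{(i)},i)\qquad(1\le i\le n)
$$
are $0,1,\ldots,n-1$ in some order.

For $j\in[n-1]$ put $a_j=\chi(\pi_j>j)$, $b_j=\chi(\pi_j<j)$ and
$d_j=\chi(j\in\Des(\pi))$, and set $a_0=d_0=b_n=0$. In $\pi^{(i)}$ there is a
descent at $i-1$ exactly when $a_{i-1}=1$, and a descent at $i$ exactly when
$b_i=1$. These replace the possible descent of $\pi$ at $i-1$, so the number of
descents grows by
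$$
\varepsilon_i=a_{i-1}+b_i-d_{i-1}.
$$
We have $\varepsilon_i\in\{0,1\}$, because if $a_{i-1}=b_i$, then $d_{i-1}$ has
the same value. The descents $j<i-1$ of $\pi$ stay in place, and the descents
$j\ge i$ move one step to the right. Also
$f(\pi^{(i)},i)=\sum_{j=i}^{n-1}(1-a_j-b_j)$. Therefore, using $b_n=0$,
\begin{align*}
\delta_i&=(i-1)(a_{i-1}-d_{i-1})+ib_i+\sum_{j=i}^{n-1}(d_j+1-a_j-b_j)\\
&=(i-1)\varepsilon_i+\sum_{j=i}^{n-1}(d_j+1-a_j-b_{j+1})
=(i-1)\varepsilon_i+\sum_{j=i+1}^{n}(1-\varepsilon_j).
\end{align*}
Suppose that the word $\varepsilon_1\cdots\varepsilon_n$ has $s$ zeros. If
$\varepsilon_i=0$, then $\delta_i$ is the number of zeros to the right of
$\varepsilon_i$; this gives each of $0,\ldots,s-1$ once. If $\varepsilon_i=1$,
then $\delta_i$ is $s$ plus the number of ones to the left of $\varepsilon_i$;
this gives each of $s,\ldots,n-1$ once. This proves~\eqref{qdiff}.

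If $A_{n,k}$ denotes the coefficient of $r^k$ in $A_n(r)$, then \eqref{qdiff}
reads $(1-q^k)A_{n,k}=(1-q^n)A_{n-1,k-1}$ for $1\le k\le n$. Iterating gives
$A_{n,k}={n\brack k}_qA_{n-k,0}$, which is~\eqref{fixexp}.
\end{proof}

For example, $\pi=2431$ has major index $5$ and yields the following table.
$$
\begin{array}{c|ccccc}
i&1&2&3&4&5\\ \hline
\pi^{(i)}&\mathbf{1}3542&3\mathbf{2}541&25\mathbf{3}41&253\mathbf{4}1&2431\mathbf{5}\\
\maj+f&7+1&8+1&6+1&6+0&5+0\\
\varepsilon_i&0&1&0&0&0\\
\delta_i&3&4&2&1&0
\end{array}
$$

The second lemma is the step that makes \eqref{SW} unnecessary.

\begin{lemma}\label{lem:shift}
For $n\ge1$, we have $A_n(t,t,q)=tA_n(t,1,q)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\S_n$ have its letter $1$ in position $j$. Define $\tau$ by
$\tau_j=n$ and $\tau_i=\sigma_i-1$ for $i\ne j$. This \emph{cyclic shift}
$\sigma\mapsto\tau$ is a bijection of $\S_n$. We have $\tau_i\ge i$ if and only
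if $\sigma_i>i$ or $i=j$, and these two cases exclude each other. Hence
$$
\exc(\sigma)+1=\exc(\tau)+\fix(\tau).
$$
The shift destroys the descent at $j-1$ (if $j>1$), creates a descent at $j$ (if
$j<n$), and changes no other descent. So the major index grows by $1$ if $j<n$,
and by $1-n$ if $j=n$. That is,
$$
\maj(\sigma)+1=\maj(\tau)+n\chi(\tau_n=n).
$$
Now take $r=t/q$, so that
$A_n(r)=\sum_{\tau}r^{\exc(\tau)+\fix(\tau)}q^{\maj(\tau)}$. The permutations
with $\tau_n=n$ contribute $rA_{n-1}(r)$ to this sum. Therefore
$$
tA_n(1)=\sum_{\sigma\in\S_n}r^{\exc(\sigma)+1}q^{\maj(\sigma)+1}
=A_n(r)-(1-q^n)\,rA_{n-1}(r).
$$
By \eqref{qdiff}, the last expression is $A_n(qr)=A_n(t,t,q)$.
\end{proof}

Setting $r=1$ and $r=t$ in \eqref{fixexp} and applying Lemma~\ref{lem:shift}, we
see that $X_n=A_n(t,1,q)$ and $Y_n=A_n(t,0,q)$ solve~\eqref{system}.

\section{Proof of Theorems~\ref{thm:per} and~\ref{thm:der}}\label{sec:proof}

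Let $P_n(t)$ and $Q_n(t)$ be the right-hand sides of \eqref{per} and
\eqref{der}, and put $Q_0(t)=1$. It remains to show that $X_n=P_n(t)$ and
$Y_n=Q_n(t)$ solve~\eqref{system}. We expand the powers of $1+t$ by means of the
following objects, which are the barred permutations of~\cite{lsw} up to a
change of conventions.

\begin{definition}
For $\sigma\in\S_n$ let $U(\sigma)=\{i:2\le i\le n,\ \sigma_{i-1}<\sigma_i\}$. A
\emph{marked permutation} of length $n$ is a pair $(\sigma,M)$ with
$\sigma\in\S_n$ and
$$
\Des(\sigma)\subseteq M\subseteq U(\sigma).
$$
Its \emph{weight} is $t^{|M|}q^{\inv(\sigma)}$.
\end{definition}

The double descents of $\sigma$ are the elements of
$\Des(\sigma)\setminus U(\sigma)$. So $\sigma$ can be marked if and only if it
has no double descent. Note also that $|U(\sigma)|=n-1-\des(\sigma)$.
\begin{itemize}
\item If $\sigma\in\D_{n,k}$, then $k$ marks are forced and $n-1-2k$ are
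optional. Hence $P_n(t)$ is the total weight of all marked permutations of
length~$n$.
\item A marking with $n\in M$ exists exactly when $\sigma$ lies in some
$\widetilde{\D}_{n,k}$. Then $k$ marks are forced, namely $n$ and the $k-1$
descents, and $n-2k$ are optional. Hence $Q_n(t)$ is the total weight of the
marked permutations of length $n$ with $n\in M$.
\end{itemize}

Now group the marked permutations $(\sigma,M)$ of length $n$ by their last mark
$m=\max M$, with $m=0$ if $M=\emptyset$. For $m=0$ there is only the identity
permutation, of weight $1=Q_0(t)$. Let $m\ge1$. Since every descent is marked,
$\sigma_{m+1}<\cdots<\sigma_n$. So $\sigma$ is determined by the set
$S=\{\sigma_1,\ldots,\sigma_m\}$ and the permutation $\pi\in\S_m$ whose letters
are in the same relative order as $\sigma_1\cdots\sigma_m$. Here $(\pi,M)$ is a
marked permutation of length $m$ with $m\in M$, and
$\inv(\sigma)=\inv(\pi)+\inv(S)$. Conversely, every $m$-subset $S$ of $[n]$ can
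be combined with every such $(\pi,M)$, because the only descent that $\sigma$
can have beyond those of $\pi$ is $m$, which is marked. By \eqref{qbin} we
obtain
\begin{equation}\label{cut}
P_n(t)=\sum_{m=0}^n{n\brack m}_qQ_m(t),
\end{equation}
the first equation of~\eqref{system}.

The second equation is the mirror image of the first. From the form of the
right-hand sides of \eqref{per} and \eqref{der}, we have $t^nP_n(1/t)=tP_n(t)$
and $t^mQ_m(1/t)=Q_m(t)$. Replacing $t$ by $1/t$ in \eqref{cut} and multiplying
by $t^n$ therefore gives
$$
tP_n(t)=\sum_{m=0}^n{n\brack m}_qt^{n-m}Q_m(t).
$$
Since \eqref{system} has at most one solution, $A_n(t,1,q)=P_n(t)$ and
$A_n(t,0,q)=Q_n(t)$ for all $n\ge1$. \qed

\section{Concluding remarks}\label{sec:remarks}

The two lemmas of Section~\ref{sec:shift} also give a short proof of the
Shareshian--Wachs formula itself.

\begin{proof}[Proof of \eqref{SW}]
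Let $F(r)$ be the left-hand side. Equation \eqref{fixexp} says that
$F(r)=e(rz;q)F(0)$, and Lemma~\ref{lem:shift} says that $F(t)-1=t(F(1)-1)$.
Hence $\bigl(e(tz;q)-te(z;q)\bigr)F(0)=1-t$, and \eqref{SW} follows.
\end{proof}

Each of our three operations has antecedents. Wachs~\cite{wa} proved the
refinement of \eqref{fixexp} in which the pattern of the non-fixed letters is
prescribed, using the Garsia--Gessel shuffle theorem, and Chen and
Xu~\cite{cx} reproved it with labeled partitions. The cyclic shift is the
classical way to compare excedances with weak excedances~\cite{fs}. Its affine
counterpart, the translation of affine permutations, appears in Zhu's recent
paper~\cite{zhu} on positroids and Eulerian quasisymmetric functions. Splitting
an increasing suffix off a word without double descents is used, with a
different computation, in the proof of~\cite[Theorem~3.4]{sw2}.

The identity in Lemma~\ref{lem:shift} is not new either, since it can be read
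off from~\eqref{SW}. What we have not found in the literature is its direct
proof, in which the error made by the cyclic shift when $\tau_n=n$ is exactly
the $q$-difference~\eqref{qdiff}, and the resulting derivation of
Theorems~\ref{thm:per} and~\ref{thm:der} and of~\eqref{SW}.

\begin{thebibliography}{99}

\bibitem{ath} C.~A. Athanasiadis, Gamma-positivity in combinatorics and
geometry, S\'em. Lothar. Combin. 77 (2018), Article B77i.

\bibitem{br} P. Br\"and\'en, Actions on permutations and unimodality of descent
polynomials, European J. Combin. 29 (2008), 514--531.

\bibitem{cx} W.~Y.~C. Chen and D. Xu, Labeled partitions and the $q$-derangement
numbers, arXiv:math/0606481.

\bibitem{fs} D. Foata and M.-P. Sch\"utzenberger, Th\'eorie g\'eom\'etrique des
polyn\^omes eul\'eriens, Lecture Notes in Math. 138, Springer, 1970.

\bibitem{gu} H. Gupta, A new look at the permutations of the first $n$ natural
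numbers, Indian J. Pure Appl. Math. 9 (1978), 600--631.

\bibitem{hlr} J. Haglund, N. Loehr and J.~B. Remmel, Statistics on wreath
products, perfect matchings, and signed words, European J. Combin. 26 (2005),
835--868.

\bibitem{liao} H.-C. Liao, Equivariant gamma-positivity of matroid Chow rings,
arXiv:2408.00745.

\bibitem{lin} Z. Lin, On some generalized $q$-Eulerian polynomials, Electron. J.
Combin. 20(1) (2013), P55.

\bibitem{lz} Z. Lin and J. Zeng, The $\gamma$-positivity of basic Eulerian
polynomials via group actions, J. Combin. Theory Ser. A 135 (2015), 112--129;
arXiv:1411.3397.

\bibitem{lsw} S. Linusson, J. Shareshian and M.~L. Wachs, Rees products and
lexicographic shellability, J. Comb. 3 (2012), 243--276.

\bibitem{sw} J. Shareshian and M.~L. Wachs, Eulerian quasisymmetric functions,
Adv. Math. 225 (2010), 2921--2966.

\bibitem{sw2} J. Shareshian and M.~L. Wachs, Gamma-positivity of variations of
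Eulerian polynomials, J. Comb. 11 (2020), 1--33; arXiv:1702.06666.

\bibitem{st} R.~P. Stanley, Enumerative Combinatorics, Vol.~1, second edition,
Cambridge University Press, 2012.

\bibitem{wa} M.~L. Wachs, On $q$-derangement numbers, Proc. Amer. Math. Soc. 106
(1989), 273--278.

\bibitem{zhu} H. Zhu, A family of algebras that connects positroids, the Theta
conjecture, the Delta conjecture, and Eulerian quasisymmetric functions,
arXiv:2610.21894.

\end{thebibliography}

\end{document}
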